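# A short proof of Sims's structure theorem for the C\*-algebras of suspended graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sims described the Toeplitz and Cuntz–Krieger algebras of the quivers $\mathcal S^lE$ of a directed graph $E$, for rational $l$ and under a branching hypothesis. We give a short, elementary proof. We represent a mapping cylinder faithfully on Sims's Hilbert space and check that his operators generate it. The argument also determines both algebras for every locally finite graph without sinks or sources, with no branching hypothesis.

## 1. Introduction

For a graph $E$ and a real number $l$, Sims [S] defined a quiver $\mathcal S^lE$ whose edges are the directed segments of length $l$ in the geometric realisation of $E$. His main theorem identifies the two associated C\*-algebras when $l$ is rational and $E$ branches enough [S, Theorems 7.16 and 8.2, Corollaries 6.13 and 7.18]. It is Theorem 1 below.

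The only earlier proof I know is the one in [S]. It makes the Toeplitz algebra into an upper semicontinuous bundle over the circle. It identifies an ideal using topological graphs, and the generic fibres using a uniqueness theorem of Fowler and Raeburn [FR]. It then constructs one-sided limits at the exceptional fibre, computes that fibre, and reassembles the algebra. The Cuntz–Krieger case also uses Bates's theorem on higher dual graphs [B].

Our proof rests on three observations.

1. The embedding that defines the mapping cylinder just repeats the blocks of a block-diagonal operator. Its injectivity and its behaviour modulo compact operators are then immediate.
2. The isomorphism is easy to write down in the direction *out of* the cylinder. Continuity and the existence of endpoint limits are then automatic.
3. Two edges leaving one vertex give the same projection at one end of the cylinder and orthogonal projections at the other. Multiplying them separates the two ends.

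Thus no bundles, fibre computations, limit estimates, Hilbert bimodules or topological graphs are needed, nor is Bates's theorem. No result of [S] is assumed. I keep Sims's ideas of subdividing and reversing the graph. Identities (5) and (7), and the recovery of generators at the end of Step 3, also come from his Proposition 7.14.

Section 3 contains the entire proof. Section 4 recovers Sims's corollaries. Section 5 removes the branching hypothesis, which appears to be new. Section 6 resolves a discrepancy between two definitions in [S] for infinite graphs.

## 2. Definitions and statement

### Graphs and their algebras

All graphs are countable and locally finite. A path is a word $\mu=\mu_1\cdots\mu_k$ of edges with $s(\mu_i)=r(\mu_{i+1})$, and vertices are paths of length zero. Write $E^k$ for the paths of length $k$ and $E^*$ for all finite paths. In expressions such as $vE^k$ and $E^kw$, the left letter prescribes the range and the right letter the source. Put $d(v)=|E^1v|$. A vertex $v$ is a *sink* if $d(v)=0$, and a *source* if $vE^1=\emptyset$.

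For a graph $\Gamma$, let $(h_\lambda)$ be the standard basis of $\ell^2(\Gamma^*)$. Let $P_v$ be the projection onto $\ell^2(v\Gamma^*)$. Let $S_eh_\lambda=h_{e\lambda}$, read as zero if $s(e)\ne r(\lambda)$. These operators generate the Toeplitz algebra $\mathcal T(\Gamma)$. It preserves the subspaces $\ell^2(\Gamma^*v)$, which we call *blocks*.

The operator $P_v-\sum_{e\in v\Gamma^1}S_eS_e^*$ is the projection onto $\mathbb Ch_v$. Multiplying it by generators and their adjoints gives all matrix units of the block at $v$. So the ideal generated by these projections is
$$\mathcal K_\Gamma=\bigoplus_v\mathcal K(\ell^2(\Gamma^*v)),$$
the set of all compact operators in $\mathcal T(\Gamma)$. If $\Gamma$ has no sources, put $C^*(\Gamma)=\mathcal T(\Gamma)/\mathcal K_\Gamma$.

These are the usual graph algebras. Indeed, by [FR, Theorem 4.1], $\mathcal T(\Gamma)$ is universal for mutually orthogonal projections $P_v$ and elements $S_e$ satisfying $S_e^*S_e=P_{s(e)}$ and $\sum_{e\in v\Gamma^1}S_eS_e^*\le P_v$. Section 3 uses only the concrete definitions.

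### Suspensions

Let $E$ have no sources, and let $X$ be its geometric realisation. A path $\mu$ has a unit-speed parametrisation $c_\mu:[0,|\mu|]\to X$ running from $r(\mu)$ to $s(\mu)$. The *phase* of the point $c_\mu(t)$ is $t+\mathbb Z$.

Fix $l\in\mathbb R$. When $t,t+l\in[0,|\mu|]$, let $[\mu,t]=[\mu,t]_l$ be the segment
$$u\longmapsto c_\mu(t+ul),\qquad 0\le u\le1.$$
Its range is $c_\mu(t)$ and its source is $c_\mu(t+l)$. Let $Y$ be the set of these segments, with the quotient topology from the pairs $(\mu,t)$. The quiver $\mathcal S^lE$ has vertex space $X$ and edge space $Y$.

Let $\mathcal H$ be the $\ell^2$-space of the set of finite paths of this quiver. For $a\in C_0(X)$ and $\xi\in C_c(Y)$, put
$$\rho(a)h_\sigma=a(r(\sigma))h_\sigma,\qquad
\psi(\xi)h_\sigma=\sum_{y\in Y,\ s(y)=r(\sigma)}\xi(y)h_{y\sigma}.$$
These operators generate $\mathcal TC^*(\mathcal S^lE)$. Their boundedness for rational $l$ will be visible in the proof.

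Decompose $\mathcal H=\bigoplus_{t\in\mathbb R/\mathbb Z}\mathcal H_t$ according to the phase of the source of a path. Each summand is invariant. The algebra $C^*(\mathcal S^lE)$ is the quotient of $\mathcal TC^*(\mathcal S^lE)$ by the ideal of elements that are compact on every $\mathcal H_t$. This is the quotient computed in [S, §8]; see also Section 6.

### The theorem

For $m\ge1$ we use two auxiliary graphs.

- $G=E(0,m)$ has vertices $E^0$ and edges $E^m$, with the range and source maps of $E$. Write $P_v,S_\mu$ for the generators of $\mathcal T(G)$.
- $F=E(1,m+1)$ has vertices $E^1$ and edges $E^{m+1}$. The range of an edge is its first letter and the source is its last letter. Write $Q_e,T_\nu$ for the generators of $\mathcal T(F)$.

Let $D_nE$ be obtained by subdividing every edge of $E$ into $n$ edges, and let $E^{\mathrm{op}}$ be the reversed graph. Sims's hypothesis is:

> $(\mathrm H_m)$ For every $v\in E^0$ there are $k\ge1$ and $\lambda\in E^{km}v$ with $d(r(\lambda))\ge2$.

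It implies that $E$ has no sinks.

**Theorem 1 (Sims).** *Let $m\ge1$, and let $E$ be a locally finite graph without sources that satisfies $(\mathrm H_m)$.*

**(a)** *There is an injective homomorphism $\jmath:\mathcal T(G)\to\mathcal T(F)$ with*
$$\jmath(P_v)=\sum_{f\in vE^1}Q_f,\qquad
\jmath(S_\mu)=\sum_{f\in s(\mu)E^1}T_{\mu f}.\tag{1}$$
*There is an isomorphism of $\mathcal TC^*(\mathcal S^mE)$ onto the mapping cylinder*
$$M=\{\varphi\in C([0,1],\mathcal T(F)):\varphi(0)\in\jmath(\mathcal T(G))\}$$
*that sends $\rho(a)$ and $\psi(\xi)$ to the functions*
$$\hat a(t)=\sum_{e\in E^1}a(c_e(t))Q_e,\qquad
\hat\xi(t)=\sum_{\nu\in E^{m+1}}\xi([\nu,t])T_\nu\qquad(0\le t\le1).\tag{2}$$

**(b)** *This isomorphism descends to*
$$C^*(\mathcal S^mE)\cong C([0,1],C^*(F))\cong C([0,1],C^*(G)).$$

**(c)** *Let $n\ge1$ be coprime to $m$, and put $G_n=(D_nE)(0,m)$. The algebras of $\mathcal S^{m/n}E$ are given by (a) and (b) applied to $D_nE$. In particular, $\mathcal TC^*(\mathcal S^{m/n}E)$ is homotopy equivalent to $\mathcal T(G_n)$, and*
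$$C^*(\mathcal S^{m/n}E)\cong C([0,1],C^*(G_n)),$$
*which is homotopy equivalent to $C^*(G_n)$.*

**(d)** *The algebras of $\mathcal S^{-m/n}E^{\mathrm{op}}$ are those of $\mathcal S^{m/n}E$. So negative parameters are covered whenever the reversed graph satisfies the hypotheses.*

## 3. Proof of Theorem 1

### Step 1. The map $\jmath$ repeats blocks

Paths in $G$ are paths in $E$ of length $km$, with $k\ge0$. Paths in $F$ are paths in $E$ of length $km+1$, since consecutive $F$-edges overlap in one letter. Hence $h_\lambda\mapsto h_{\lambda f}$ identifies the $G$-block at $r(f)$ with the $F$-block at $f$. For $b\in\mathcal T(G)$, define an operator on $\ell^2(F^*)$ by
$$\jmath(b)=\bigoplus_{f\in E^1}b|_{\ell^2(G^*r(f))}.$$
Then $\jmath(P_v)$ selects the words whose range in $E$ is $v$, and $\jmath(S_\mu)$ prefixes $\mu$. This is (1), so $\jmath$ maps into $\mathcal T(F)$.

The block at $v$ is repeated $|vE^1|$ times, a finite nonzero number. Therefore $\jmath$ is injective, and $\jmath(b)$ is compact if and only if $b$ is compact. Moreover,
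$$Q_e-\sum_{\mu\in E^m,\ \mu_1=e}\jmath(S_\mu S_\mu^*)$$
is the projection onto $\mathbb Ch_e$, and $T_{\mu f}=\jmath(S_\mu)Q_f$. So $\jmath$ is onto modulo compact operators, and it induces an isomorphism
$$C^*(G)\cong C^*(F).\tag{3}$$

### Step 2. The cylinder acts faithfully on $\mathcal H$

Take $l=m$. The two ends of a segment then have the same phase. A segment of phase $0$ traverses a unique $\mu\in E^m$, and we denote it by $\mu$. A segment of phase $t\in(0,1)$ is $[\nu,t]$ for a unique $\nu\in E^{m+1}$. Its range is $c_{\nu_1}(t)$ and its source is $c_{\nu_{m+1}}(t)$.

So the part of the quiver of phase $0$ is $G$, and the part of each other phase is $F$. Thus
$$\mathcal H=\ell^2(G^*)\oplus\bigoplus_{0<t<1}\ell^2(F^*).$$
Define a representation of $M$ on $\mathcal H$ by
$$\Pi(\varphi)=\jmath^{-1}(\varphi(0))\oplus\bigoplus_{0<t<1}\varphi(t).$$
It is faithful because $(0,1)$ is dense in $[0,1]$.

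The space $Y$ is a locally finite one-dimensional cell complex. Its $0$-cells are the $\mu\in E^m$, and its $1$-cells $t\mapsto[\nu,t]$ are attached by
$$[\mu f,0]=\mu=[e\mu,1].\tag{4}$$
Hence the sum defining $\hat\xi$ in (2) is finite. The sum defining $\hat a$ converges uniformly, since the $Q_e$ are orthogonal and $a$ vanishes at infinity. So both functions are continuous. By (1) and (4),
$$\hat a(0)=\jmath\Big(\sum_va(v)P_v\Big),\qquad
\hat\xi(0)=\jmath\Big(\sum_\mu\xi(\mu)S_\mu\Big),$$
so both lie in $M$.

The two sums in parentheses are the restrictions of $\rho(a)$ and $\psi(\xi)$ to $\mathcal H_0$. For $0<t<1$, their restrictions to $\mathcal H_t$ are $\hat a(t)$ and $\hat\xi(t)$. Therefore
$$\Pi(\hat a)=\rho(a),\qquad \Pi(\hat\xi)=\psi(\xi).$$
So $\Pi$ identifies $\mathcal TC^*(\mathcal S^mE)$ with the C\*-subalgebra $A\subseteq M$ generated by the functions (2).

### Step 3. $A=M$

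Let $g\in C_0((0,1))$. Taking $a$ or $\xi$ equal to $g$ on one open cell and zero elsewhere shows that $gQ_e$ and $gT_\nu$ lie in $A$. These functions generate $C_0((0,1),\mathcal T(F))$, which is the kernel of
$$\partial:M\to\mathcal T(G)\oplus\mathcal T(F),\qquad
\partial\varphi=\big(\jmath^{-1}(\varphi(0)),\varphi(1)\big).$$
So $A=\partial^{-1}(B)$, where $B=\partial(A)$. It suffices to show that $B$ is the whole direct sum.

For $\mu\in E^m$, choose $\xi$ equal to $1$ at $\mu$ and to $0$ at every other $0$-cell. By (4), $B$ contains
$$Z_\mu=\partial\hat\xi=(S_\mu,R_\mu),\qquad\text{where }R_\mu=\sum_{e\in E^1r(\mu)}T_{e\mu}.$$
The $T_{e\mu}$ have orthogonal ranges and common initial projection $Q_{\mu_m}$. Hence
$$Z_\mu^*Z_\mu=\big(P_{s(\mu)},\ d(r(\mu))\,Q_{\mu_m}\big).\tag{5}$$
As $E$ has no sinks, $d(r(\mu))\ge1$, and every edge is the last letter of some $\mu\in E^m$.

Suppose that $v$ emits two distinct edges. Choose $\mu,\mu'\in E^m$ with these as their last letters. The second coordinates in (5) are then orthogonal, so
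$$(Z_\mu^*Z_\mu)(Z_{\mu'}^*Z_{\mu'})=(P_v,0)\in B.\tag{6}$$
The property $(P_v,0)\in B$ passes from the range of any $G$-edge $\mu$ to its source, because
$$Z_\mu^*(P_{r(\mu)},0)Z_\mu=(P_{s(\mu)},0).\tag{7}$$
By $(\mathrm H_m)$ it therefore holds at every vertex. Then also $(S_\mu,0)=Z_\mu(P_{s(\mu)},0)\in B$, so $B\supseteq\mathcal T(G)\oplus0$.

Finally, the second coordinates of elements of $B$ include every $Q_e$, by (5), and hence every $T_{e\mu}=Q_eR_\mu$. So $B=\mathcal T(G)\oplus\mathcal T(F)$. This proves (a).

### Step 4. The quotient

Consider the pointwise quotient map
$$q:M\to C([0,1],C^*(F)).$$
By Step 1, $\Pi(\varphi)$ is compact on every $\mathcal H_t$ if and only if $\varphi(t)$ is compact for $0\le t<1$. By continuity, this holds if and only if $q(\varphi)=0$. Thus $C^*(\mathcal S^mE)\cong q(A)$.

The map $q$ is onto. Indeed, $M$ contains $g\,\jmath(b)$ for all $g\in C([0,1])$ and $b\in\mathcal T(G)$, and by (3) the images of these functions span a dense subspace. Since $A=M$, this proves (b).

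### Step 5. Rational parameters

The graphs $E$ and $D_nE$ have the same realisation. If $D_n\mu$ denotes the subdivision of $\mu$, then
$$[\mu,t]_{m/n}=[D_n\mu,nt]_m.$$
Every path in $D_nE$ is a subpath of some $D_n\mu$. So $\mathcal S^{m/n}E$ and $\mathcal S^mD_nE$ are the same quiver, with the same topology. Each subspace $\mathcal H_t$ for $D_nE$ is the sum of $n$ such subspaces for $E$, so the compactness conditions also agree. Thus both algebras coincide.

To check $(\mathrm H_m)$ for $D_nE$, we first note that
$$\text{every vertex of }G_n\text{ is the source of a }G_n\text{-path with range in }E^0.\tag{8}$$
Indeed, for a vertex whose phase in $E$ is $j/n$, choose $k\ge0$ with $km\equiv j\pmod n$. Any $G_n$-path of length $k$ with that source will do, and one exists because there are no sinks. Now apply $(\mathrm H_m)$ for $E$ at the range of this path, and prefix the subdivision of the resulting path. This gives $(\mathrm H_m)$ for $D_nE$, so (a) and (b) apply to $D_nE$.

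For the homotopy statements, note that the homomorphisms $\varphi\mapsto\varphi(u\,\cdot)$, $0\le u\le1$, deform $M$ onto its subalgebra of constant functions, which is a copy of $\mathcal T(G)$. The same formula deforms $C([0,1],C^*(G))$ onto $C^*(G)$. Applying this to $D_nE$ completes (c).

Finally, $[\mu,t]_l=[\mu^{\mathrm{op}},|\mu|-t]_{-l}$. So $\mathcal S^lE$ and $\mathcal S^{-l}E^{\mathrm{op}}$ are the same quiver, with phases negated. This proves (d). ∎

## 4. Sims's remaining conclusions

For completeness we derive the rest of [S, Corollaries 7.18, 8.4 and 8.5]. The arguments in this section are standard and follow those of [S].

**The parameter zero.** Here $Y=X$ and $\mathcal H=\ell^2(X)\otimes\ell^2(\mathbb N)$. If $U$ is the unilateral shift, then $\rho(a)=a\otimes1$ and $\psi(\xi)=\xi\otimes U$. So $\mathcal TC^*(\mathcal S^0E)=C_0(X,C^*(U))$. The points of a given phase form a closed discrete set, so a function in this algebra is compact on every $\mathcal H_t$ exactly when all its values are compact. Hence $C^*(\mathcal S^0E)\cong C_0(X)\otimes C(\mathbb T)$, and both its K-groups are $K^0(X)\oplus K^1(X)$.

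**Corollary 2.** *In Theorem 1(c), $C^*(\mathcal S^{m/n}E)$ is Morita equivalent to $C([0,1],C^*(G))$.*

We use the gauge-invariant uniqueness theorem [BPRS, Theorem 2.1]. It says that a homomorphism out of the algebra of a row-finite graph is injective if it kills no vertex projection and its image carries a circle action that fixes the vertex generators and multiplies the edge generators by $z$.

*Proof.* Write $p_v,s_\lambda$ for the vertex and path operators of $C^*(G_n)$. The multiplier projection $p=\sum_{v\in E^0}p_v$ is full by (8). Its corner is the closed span of the $s_\lambda s_{\lambda'}^*$ with $r(\lambda),r(\lambda')\in E^0$ and $s(\lambda)=s(\lambda')$.

A $G_n$-path with range in $E^0$ has source in $E^0$ exactly when its length is divisible by $n$. The relation
$$s_\lambda s_{\lambda'}^*=\sum_{\sigma\in s(\lambda)G_n^k}s_{\lambda\sigma}s_{\lambda'\sigma}^*$$
therefore lets us assume that both lengths are divisible by $n$. So the corner is generated by the $p_v$ with $v\in E^0$ and the operators of the $G_n$-paths of length $n$ with range in $E^0$.

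These paths are the subdivisions of the elements of $E^m$, and these generators satisfy the defining relations of $C^*(G)$. On the corner, the gauge automorphism at $z$ depends only on $z^n$, which provides the required circle action. Hence $pC^*(G_n)p\cong C^*(G)$. Now apply Theorem 1(c). ∎

**K-theory.** Let $A_\Gamma(v,w)=|v\Gamma^1w|$, and let $\mathbb Z\Gamma^0$ be the free abelian group on $\Gamma^0$. We have $K_*(\mathcal T(\Gamma))=(\mathbb Z\Gamma^0,0)$ by [P, Theorem 4.4]. If $\Gamma$ has no sources, then $K_0(C^*(\Gamma))$ and $K_1(C^*(\Gamma))$ are the cokernel and kernel of $1-A_\Gamma^t$ on $\mathbb Z\Gamma^0$ [RS, Theorem 3.2]. So in Theorem 1(c),
$$K_*(\mathcal TC^*(\mathcal S^{m/n}E))\cong(\mathbb Z(D_nE)^0,\,0),$$
$$K_*(C^*(\mathcal S^{m/n}E))\cong\big(\operatorname{coker}(1-(A_E^t)^m),\ \ker(1-(A_E^t)^m)\big).$$
For the parameter $-m/n$, apply these results to $E^{\mathrm{op}}$.

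**Primitive graphs.** Let $E$ be finite, strongly connected, of period one, and not a simple cycle. Some vertex emits two edges, and all large powers of $A_E$ are strictly positive. The same holds for $E^{\mathrm{op}}$. So both graphs satisfy every $(\mathrm H_m)$, and all rational parameters are covered.

The simple Cuntz–Krieger algebras $C^*(E(0,m))$ and $C^*(E^{\mathrm{op}}(0,m))$ have isomorphic $K_0$-groups, by Smith normal form. Simple Cuntz–Krieger algebras with isomorphic $K_0$-groups are stably isomorphic [R]. So here the Morita class of $C^*(\mathcal S^{\pm m/n}E)$ does not depend on the sign. At $l=0$ both K-groups are $\mathbb Z\oplus H_1(X)$, since $X$ is homotopy equivalent to a finite wedge of circles.

## 5. Removing the branching hypothesis

Let $E$ be any locally finite graph without sinks or sources, and let $m\ge1$. Put
$$V=\{v\in E^0: d(r(\lambda))=1\text{ for all }\lambda\in G^*v\}.$$
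As there are no sinks, $V$ is empty exactly when $(\mathrm H_m)$ holds. A $G$-edge with source in $V$ has range in $V$. These edges form a graph $G_V$ with vertex set $V$, whose paths are the $G$-paths with source in $V$. Restriction to their blocks gives a surjection
$$\alpha:\mathcal T(G)\to\mathcal T(G_V).$$

For $\lambda\in G_V^*$ there is a unique $e\in E^1$ with $s(e)=r(\lambda)$. The map $h_\lambda\mapsto h_{e\lambda}$ identifies the $G$-block at $v\in V$ with the $F$-block at the unique edge emitted by $v$. Let $\beta$ be the restriction of $\mathcal T(F)$ to these blocks. On basis vectors one reads off
$$\beta(Q_e)=\alpha(P_{s(e)}),\qquad \beta(T_{e\mu})=\alpha(S_\mu).\tag{9}$$
So $\beta$ maps $\mathcal T(F)$ onto $\mathcal T(G_V)$. It also maps $\mathcal K_F$ onto $\mathcal K_{G_V}$.

**Theorem 3.** *Formulas (2) identify $\mathcal TC^*(\mathcal S^mE)$ with*
$$\{\varphi\in M:\ \alpha(\jmath^{-1}(\varphi(0)))=\beta(\varphi(1))\}.$$
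*This is all of $M$ if and only if $(\mathrm H_m)$ holds. The algebra $C^*(\mathcal S^mE)$ consists of the functions in $C([0,1],C^*(F))$ that satisfy the induced boundary condition in $\mathcal T(G_V)/\mathcal K_{G_V}$.*

*Proof.* Steps 1 and 2, and the equality $A=\partial^{-1}(B)$, did not use $(\mathrm H_m)$. We must show that $B$ equals
$$B'=\{(b,c):\alpha(b)=\beta(c)\}.$$
The algebra $B$ is generated by the $Z_\mu$ and the pairs $(P_v,\sum_{e\in E^1v}Q_e)$. These lie in $B'$ by (9), because $d=1$ on $V$.

Let $J$ be the ideal of $\mathcal T(G)$ generated by the $P_v$ with $v\notin V$. The first coordinates of elements of $B$ exhaust $\mathcal T(G)$, so (6) and (7) give $J\oplus0\subseteq B$. The map $\alpha$ kills $J$. The induced map $\mathcal T(G)/J\to\mathcal T(G_V)$ has an inverse by the universal property of $\mathcal T(G_V)$. Thus $J=\ker\alpha$.

As in Step 3, the second coordinates of elements of $B$ exhaust $\mathcal T(F)$. Given $(b,c)\in B'$, choose $(b',c)\in B$. The difference lies in $\ker\alpha\oplus0\subseteq B$. Hence $B=B'$.

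If $V$ is empty, the boundary condition is vacuous. If $v\in V$, the function $t\mapsto(1-t)\jmath(P_v)$ violates it.

Finally, Step 4 shows that $C^*(\mathcal S^mE)\cong q(A)$ and that $q$ maps $M$ onto $C([0,1],C^*(F))$. Elements of $q(A)$ satisfy the induced boundary condition. Conversely, if $q(\varphi)$ satisfies it, then
$$\alpha(\jmath^{-1}(\varphi(0)))-\beta(\varphi(1))=\beta(k)$$
for some $k\in\mathcal K_F$. The function $t\mapsto\varphi(t)+tk$ lies in $A$ and has the same image under $q$. ∎

The identifications of quivers in Step 5 need no branching. So Theorem 3 and the case $l=0$ describe both algebras for every rational $l$ and every locally finite graph without sinks or sources.

## 6. The two definitions of the quotient

Definition 5.6 of [S], and the proof of the main theorem (see [S, Lemma 8.1]), divide by the operators that are compact on each $\mathcal H_t$, as we have done. Definition 6.7 of [S] instead tests compactness separately at each source point of $X$. For finite $E$ the two agree, since each phase contains finitely many points.

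For infinite graphs they can differ, and the theorem requires the first. Take $E^0=\mathbb Z$, with two edges from $i+1$ to $i$ for each $i$. Then $(\mathrm H_m)$ holds. But for compactly supported $a$ and $\xi$, the operators $\rho(a)$ and $\psi(\xi)$ have finite rank on the paths of $\mathcal S^mE$ with any fixed source. The second quotient is therefore zero.

Under the hypotheses of Theorem 1, the two quotients for $\mathcal S^mE$ agree exactly when, for each $w\in E^0$, some set $wG^*v$ is infinite. If this fails at $w$, the constant function $\jmath(P_w)$ vanishes in the second quotient but not in the first. If it holds, the ideal of blockwise compact elements of $\mathcal T(G)$ is gauge invariant and contains no $P_w$. It therefore equals $\mathcal K_G$, by the gauge-invariant uniqueness theorem. By Step 1, every blockwise compact element of $\mathcal T(F)=\jmath(\mathcal T(G))+\mathcal K_F$ is then compact too, so the quotients agree.
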